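\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wh}{\widehat}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Weyl}{\mathcal{W}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The Shafarevich conjecture for K3 surfaces]{A short proof of the unpolarized\\ Shafarevich conjecture for K3 surfaces}
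\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

A theorem of She says that a number field carries only finitely many K3 surfaces with good reduction outside a given finite set of places. We deduce it directly from the corresponding theorem for abelian varieties. The method is to apply the Kuga--Satake construction to the whole unimodular lattice $H^2$, so that the degree of a polarization never enters.

\subsection{Finiteness theorems}
Throughout, $K$ is a number field and $S$ is a finite set of its places. Faltings \cite{Fal83} proved the following statement for abelian varieties with a polarization of fixed degree, and Zarhin \cite{Zar85} removed the polarization.

\begin{theorem}[Faltings, Zarhin]\label{FZ}
For each $g$, the abelian varieties of dimension $g$ over $K$ with good reduction outside $S$ fall into finitely many $K$-isomorphism classes.
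\end{theorem}

Andr\'e \cite{And96} carried the polarized statement over to K3 surfaces.

\begin{theorem}[Andr\'e]\label{andre}
For each $d$, the polarized K3 surfaces of degree $d$ over $K$ with good reduction outside $S$ fall into finitely many $K$-isomorphism classes.
\end{theorem}

\begin{remark}
We say that a K3 surface has \emph{good reduction} at a finite place $v$ if it is the generic fiber of a smooth proper algebraic space over the local ring at $v$. In Theorem \ref{andre} the polarization must also extend to an ample class on the model. We impose no such condition in the next theorem.
\end{remark}

\begin{theorem}[Main theorem]\label{main}
The K3 surfaces over $K$ with good reduction outside $S$ fall into finitely many $K$-isomorphism classes.
\end{theorem}

This is due to She \cite[Thms.~1.1.5, 4.1.1]{She17} and, for models that need not carry a polarization, to Takamatsu \cite{Tak20}. She embeds the primitive lattices of all degrees in one unimodular lattice, and so maps all the moduli spaces of polarized K3 surfaces to the integral model of one Shimura variety. Faltings' theorem and the Tate conjecture then bound the discriminant of the Picard lattice. This yields a polarization of bounded degree and reduces the problem to Theorem \ref{andre}. Takamatsu follows the same plan but replaces integral models by the N\'eron--Ogg--Shafarevich criterion. He needs only unramified cohomology, and he allows finitely generated fields. Fu, Li, Takamatsu and Zou \cite{FLTZ22} extend the method to hyper-K\"ahler varieties.

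\subsection{The method}
Let $H_X$ be the lattice $H^2(X(\CC),\Z(1))$, together with its Hodge structure and the Galois action on its profinite completion. The proof has three steps.
\begin{enumerate}
\item $H_X$ determines $X$ over $K$ (Proposition \ref{torelliK}).
\item $H_X$, with its form multiplied by an absolute constant $g$, embeds in $\End(H_1(B))$ for an abelian variety $B$ of dimension $g$ over $K$ itself. The bad places of $B$ lie in $S$ or above $3$ (Proposition \ref{KS}).
\item For a given $B$, only finitely many unimodular lattices with Hodge structure and Galois action embed in this way (Proposition \ref{finite}).
\end{enumerate}
Theorem \ref{FZ} then finishes the proof. We use no moduli spaces, Shimura varieties or integral models, and we need neither Theorem \ref{andre} nor the Tate conjecture for K3 surfaces. There is no discriminant or degree to bound. The ground field is never enlarged, so there are no twists to count.

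Besides Theorem \ref{FZ}, the main inputs are the complex Torelli theorem, Deligne's theorem on absolute Hodge classes, and the theorem of Borel and Harish-Chandra on closed orbits. Each is stated where it is used. Absolute Hodge classes also underlie the results of \cite{MP15} on which the earlier proofs rest.

Several ideas are borrowed. The Kuga--Satake variety of the full lattice $H^2$ of a complex K3 surface appears in \cite[Ch.~4]{Huy16}, and Kuga--Satake varieties are decomposed up to isogeny by spin representations in \cite{vG00}. Descent of these varieties by rigidity goes back to Deligne \cite{Del72} and Andr\'e \cite{And96}, and our proof of good reduction follows Andr\'e's. Galois actions on Weyl chambers are studied in \cite{BLvL18}. Step (3) is modeled on the finiteness theorems for polarizations \cite{NN81} and for abelian subvarieties \cite{LOZ96}. What is added here is the use of the integral spin module of $H^2$, its canonical descent in \S\ref{descent}, and the observation that unimodularity makes the passage through polarized surfaces unnecessary.

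\section{K3 surfaces}

\subsection{Definitions}
Fix an embedding $K\subset\CC$ and put $G=\Aut(\CC/K)$. The fixed field of $G$ is $K$. The group $G$ acts on the \'etale cohomology and Tate modules of $K$-varieties through its quotient $\Gal(\overline K/K)$. For a $\Z$-module $M$ we write $\wh M=M\otimes\wh\Z$.

For a complex variety $V$ and $\sigma\in\Aut(\CC)$, let $\sigma V$ be the base change of $V$ along $\sigma$, and likewise for morphisms. We also write $\sigma$ for the bijection $V(\CC)\to(\sigma V)(\CC)$ and for the induced isomorphisms of \'etale cohomology groups and Tate modules.

\begin{definition}
A \emph{Hodge--Galois lattice} is a free $\Z$-module $M$ of finite rank with
\begin{enumerate}
\item a Hodge structure of weight $0$,
\item a $\wh\Z$-linear action of $G$ on $\wh M$, and
\item a nondegenerate symmetric form $M\otimes M\to\Z$ that is a morphism of Hodge structures and is $G$-invariant on $\wh M$.
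\end{enumerate}
A \emph{morphism} is a $\Z$-linear map that respects (1) and (2). An \emph{isometry} is a bijective morphism that respects (3). For $n\geq1$, an \emph{$n$-embedding} is a morphism $j$ with torsion-free cokernel such that $(jx,jy)=n(x,y)$ for all $x,y$.
\end{definition}

\subsection{Cohomology}
For a complex projective K3 surface $X$, put $H_X=H^2(X,\Z(1))$ with the intersection form. It is an even unimodular lattice of signature $(3,19)$. Its classes of type $(0,0)$ form the N\'eron--Severi lattice $\NS(X)$. For a complex abelian variety $B$, put $M_B=\End_\Z(H_1(B,\Z))$ with the form $(x,y)=\tr(xy)$.

When $X$ and $B$ are defined over $K$, the same symbols refer to $X_\CC$ and $B_\CC$. The comparison isomorphisms
\[
\wh H_X=H^2_{\et}(X_{\overline K},\wh\Z(1)),\qquad H_1(B_\CC,\Z)\otimes\wh\Z=\prod_\ell T_\ell B
\]
then make $H_X$ and $M_B$ into Hodge--Galois lattices. The subgroup $\NS(X)\subset\wh H_X$ is stable under $G$, and so is the ample cone $\Amp(X)\subset\NS(X)_\R$.

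\subsection{The Torelli theorem}
A \emph{root} of $X$ is a class $\delta\in\NS(X)$ with $(\delta,\delta)=-2$. Let $\Weyl_X\subset\mathrm{O}(H_X)$ be the group generated by $-1$ and the reflections $r_\delta(x)=x+(x,\delta)\delta$ in the roots. A \emph{chamber} is a connected component of
\[
\{x\in\NS(X)_\R : (x,x)>0,\ (x,\delta)\neq0\text{ for every root }\delta\}.
\]

\begin{theorem}[{\cite{PSS71}; \cite[Ch.~7, \S5 and Ch.~8, \S2]{Huy16}}]\label{torelli}
Let $X$ and $Y$ be complex projective K3 surfaces.
\begin{enumerate}
\item $\Amp(Y)$ is a chamber, and $\Weyl_Y$ permutes the chambers simply transitively.
\item A Hodge isometry $H_X\to H_Y$ that carries $\Amp(X)$ to $\Amp(Y)$ equals $f^*$ for a unique isomorphism $f\colon Y\to X$.
\end{enumerate}
\end{theorem}

The two uniqueness assertions give a version over $K$.

\begin{prop}\label{torelliK}
Let $X$ and $Y$ be K3 surfaces over $K$. If there is an isometry of Hodge--Galois lattices $u\colon H_X\to H_Y$, then $X\simeq Y$ over $K$.
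\end{prop}

\begin{proof}
The set $D=u(\Amp(X))$ is a $G$-stable chamber. Let $w\in\Weyl_Y$ be the unique element with $wD=\Amp(Y)$, and let $\sigma\in G$. On $\wh H_Y$ we have $\sigma r_\delta\sigma^{-1}=r_{\sigma\delta}$, so $\sigma w\sigma^{-1}\in\Weyl_Y$. This element also carries $D$ to $\Amp(Y)$, so it equals $w$. Hence $wu$ commutes with $G$.

Write $wu=f^*$ with $f\colon Y_\CC\to X_\CC$ an isomorphism. For $\sigma\in G$ we have $(\sigma f)^*=\sigma f^*\sigma^{-1}=f^*$, so $\sigma f=f$ by uniqueness. Therefore $f$ is defined over $K$.
\end{proof}

\section{An unpolarized Kuga--Satake construction}

We first attach to a complex K3 surface an abelian variety that is canonical up to the automorphism $-1$. We then remove the sign ambiguity and descend to $K$.

\subsection{The spin module}
Let $X$ be a complex projective K3 surface. Let $C_X$ be the Clifford algebra over $\Z$ of the quadratic form $q(x)=(x,x)/2$ on $H_X$. It is a free $\Z$-module of rank $2^{22}$ that contains $H_X$ as a direct summand, and
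\begin{equation}\label{clifford}
xy+yx=(x,y)\qquad(x,y\in H_X).
\end{equation}

\begin{definition}
A \emph{Kuga--Satake pair} for $X$ is a complex abelian variety $A$ with a morphism of Hodge structures $\phi\colon H_X\to M_A$ that extends to a ring isomorphism $C_X\simeq M_A$. In particular $\dim A=2^{10}$.
\end{definition}

\begin{lemma}\label{pair}
Kuga--Satake pairs for $X$ exist. Between any two of them there is an isomorphism, and it is unique up to sign.
\end{lemma}

\begin{proof}
Let $W$ be a free $\Z$-module and $J$ a complex structure on $W_\R$. The components of types $(-1,1)$, $(0,0)$, $(1,-1)$ of $\End(W)_\CC$ are the eigenspaces of $\ad J=[J,\,\cdot\,]$ for $2i$, $0$, $-2i$. So a linear map $\phi\colon H_X\to\End(W)$ is a morphism of Hodge structures if and only if
\begin{equation}\label{hodge}
\ad J\text{ acts by }2i,\ 0,\ -2i\text{ on }\phi(H_X^{-1,1}),\ \phi(H_X^{0,0}),\ \phi(H_X^{1,-1})\text{ respectively.}
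\end{equation}

\emph{Existence.} Since $H_X$ is unimodular of even rank, $C_X$ is central simple modulo every prime, that is, it is an Azumaya algebra over $\Z$ \cite[Ch.~IV, \S2]{Knu91}. The Brauer group of $\Z$ is trivial, so we may identify $C_X$ with $\End(W)$ for a free $\Z$-module $W$. Let $\phi$ be the inclusion of $H_X$.

Choose a generator $e_1+ie_2$ of $H_X^{-1,1}$ with $e_1,e_2$ real. By the Hodge--Riemann relations $(e_1,e_2)=0$, and after scaling $q(e_1)=q(e_2)=1$. Put $J=e_1e_2\in\End(W_\R)$. By \eqref{clifford},
\[
J^2=-1,\qquad[J,e_1]=-2e_2,\qquad[J,e_2]=2e_1,\qquad[J,x]=0\ \text{ for }x\perp e_1,e_2.
\]
Thus \eqref{hodge} holds.

It remains to see that the complex torus $A=(W_\R,J)/W$ is algebraic. Let $P\subset H_X\otimes\Q$ be the orthogonal complement of any ample class, and let $C^+(P)$ be its even Clifford algebra. Then $J\in C^+(P)_\R$. Left multiplication by $J$ defines the classical Kuga--Satake Hodge structure on $C^+(P)$, which is polarizable (\cite{KS67}; \cite[Ch.~4, \S2]{Huy16}). The algebra $C^+(P)$ is semisimple, so its module $W_\Q$ is a direct summand of a free one. Hence $W_\Q$ is a Hodge substructure of a power of $C^+(P)$, and it is polarizable too.

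\emph{Uniqueness.} Let $(A,\phi)$ and $(A',\phi')$ be two pairs, with first homology groups $W,W'$ and complex structures $J,J'$. By Morita equivalence, the $C_X$-module $W'$ has the form $W\otimes N$ for a $\Z$-module $N$. As $W'$ is free of the same rank as $W$, we have $N\simeq\Z$. So there is a $C_X$-linear isomorphism $f\colon W\to W'$, unique up to sign. By \eqref{hodge}, the difference $fJf^{-1}-J'$ commutes with $\phi'(H_X)$, which generates $\End(W')$. It is therefore a real scalar. Its trace is zero, so it vanishes. Thus $f$ is complex linear and defines an isomorphism of pairs.
\end{proof}

\subsection{Descent to the ground field}\label{descent}
We need two classical results.

\begin{theorem}[Deligne]\label{deligne}
Let $X$ be a complex projective K3 surface, $A$ a complex abelian variety, and $\phi\colon H_X\otimes\Q\to M_A\otimes\Q$ a morphism of Hodge structures.
\begin{enumerate}
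\item For each $\sigma\in\Aut(\CC)$ there is a morphism of Hodge structures $\phi^\sigma\colon H_{\sigma X}\otimes\Q\to M_{\sigma A}\otimes\Q$ such that $\phi^\sigma(\sigma x)=\sigma\phi(x)\sigma^{-1}$ for all $x\in\wh H_X$.
\item Suppose that $X$ and $A$ are given models over a finitely generated field $L\subset\CC$. After a finite extension of $L$, we have $\phi^\sigma=\phi$ for all $\sigma\in\Aut(\CC/L)$.
\end{enumerate}
\end{theorem}

Indeed, $\phi$ is a Hodge class on $X\times A\times A$, and every Hodge class on a product of K3 surfaces and abelian varieties is absolute Hodge \cite[6.26, 6.27]{DM82}. This gives (1). Part (2) holds for every absolute Hodge class \cite[Prop.~2.9]{Del82}.

\begin{theorem}[{Weil; see \cite[Thm.~1.1]{Mil99}}]\label{weil}
Let $V$ be a complex projective variety, and let $F_\sigma\colon\sigma V\to V$, for $\sigma\in G$, be isomorphisms with $F_{\sigma\tau}=F_\sigma\circ\sigma F_\tau$. Suppose that for some finitely generated extension $L\subset\CC$ of $K$, the $F_\sigma$ with $\sigma\in\Aut(\CC/L)$ come from a model of $V$ over $L$. Then all the $F_\sigma$ come from a model of $V$ over $K$.
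\end{theorem}

Put $m=(3^{2048}-1)/2$ and $g=2^{10}m$. All that matters is that $g$ is an absolute constant.

\begin{prop}\label{KS}
For every K3 surface $X$ over $K$ there is an abelian variety $B$ of dimension $g$ over $K$ with the following properties.
\begin{enumerate}
\item There is a $g$-embedding of Hodge--Galois lattices $j\colon H_X\to M_B$.
\item $B$ has good reduction at every finite place $v\nmid3$ at which $H_X\otimes\Z_3$ is unramified.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Conjugates.} Let $(A,\phi)$ be a Kuga--Satake pair for $X_\CC$, and put $W=H_1(A,\Z)$. For $\sigma\in G$ we have $\sigma X_\CC=X_\CC$, and $(\sigma A,\phi^\sigma)$ is another Kuga--Satake pair for $X_\CC$. To see this, we must check that $\phi^\sigma$ maps $H_X$ into $M_{\sigma A}$ and extends to a ring isomorphism $C_X\simeq M_{\sigma A}$. Both conditions can be tested after tensoring with $\wh\Z$, where they follow from the formula in Theorem \ref{deligne}(1).

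An isomorphism of abelian varieties $f\colon\sigma A\to A$ gives an automorphism $s=f\circ\sigma$ of the group $A(\CC)$, and hence of the Tate module $\wh W$. By the same formula, $f$ is an isomorphism of pairs if and only if
\begin{equation}\label{lift}
s\,\phi(x)\,s^{-1}=\phi(\sigma x)\qquad\text{for all }x\in\wh H_X.
\end{equation}
By Lemma \ref{pair} there are exactly two such isomorphisms, $\pm f_\sigma$. Put $s_\sigma=f_\sigma\circ\sigma$. The product $s_\sigma s_\tau=(f_\sigma\circ\sigma f_\tau)\circ\sigma\tau$ satisfies \eqref{lift} for $\sigma\tau$. Therefore
\begin{equation}\label{cocycle}
s_\sigma s_\tau=\pm s_{\sigma\tau}.
\end{equation}

\emph{Removing the sign.} Consider the group of odd functions on the nonzero $3$-torsion points,
\[
A^\natural=\{\,b\colon A[3]\smallsetminus\{0\}\to A\ :\ b(-t)=-b(t)\,\}.
\]
It is an abelian variety of dimension $g$, since choosing one point from each pair $\pm t$ identifies it with $A^m$. We have $\sigma(A^\natural)=(\sigma A)^\natural$, so $b\mapsto f_\sigma\circ b\circ f_\sigma^{-1}$ defines an isomorphism $F_\sigma\colon\sigma(A^\natural)\to A^\natural$. On complex points, $F_\sigma\circ\sigma$ is the map
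\begin{equation}\label{action}
b\longmapsto s_\sigma\circ b\circ s_\sigma^{-1}.
\end{equation}
Because $b$ is odd, this map does not change when $s_\sigma$ is replaced by $-s_\sigma$. So \eqref{cocycle} gives $F_{\sigma\tau}=F_\sigma\circ\sigma F_\tau$.

Choose a model $A_L$ of $A$ over a finitely generated extension $L\subset\CC$ of $K$. Enlarge $L$ so that the points of $A[3]$ are rational and Theorem \ref{deligne}(2) holds. For $\sigma\in\Aut(\CC/L)$ we may then take $s_\sigma$ to be the usual action of $\sigma$ on $A_L(\CC)$. So these $F_\sigma$ come from the model $A_L^m$ of $A^\natural$. Theorem \ref{weil} now provides a model $B$ of $A^\natural$ over $K$ such that $G$ acts on $B(\CC)$ by \eqref{action}. This action respects the group law, so $B$ is an abelian variety over $K$.

\emph{Proof of (1).} The group $H_1(B_\CC,\Z)$ consists of the odd functions $b\colon A[3]\smallsetminus\{0\}\to W$, and $G$ acts on its completion by \eqref{action}. Define $j(x)b=\phi(x)\circ b$. Then $j$ commutes with $G$ by \eqref{lift}. On $H_1(B_\CC,\Z)\simeq W^m$, the operator $j(x)$ is block diagonal with every block equal to $\phi(x)$. So $j$ is a morphism of Hodge structures, and its cokernel is torsion-free because that of $\phi$ is. Finally, $j(x)j(y)+j(y)j(x)$ is the scalar $(x,y)$ by \eqref{clifford}. Taking traces on a module of rank $2g$ gives $\tr(j(x)j(y))=g\,(x,y)$.

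\emph{Proof of (2).} Let $\sigma\in G$ map to an element of an inertia group at $v$. By \eqref{lift}, $s_\sigma$ commutes with $\phi(H_X)$ on $W\otimes\Z_3$, so it acts there as a scalar $c\in\Z_3^\times$. Changing the sign of $s_\sigma$ if necessary, we may assume $c\equiv1\pmod 3$. Then $s_\sigma$ is the identity on $A[3]$, and \eqref{action} shows that $\sigma$ acts on $T_3B$ as $c$. The determinant of $T_3B$ is a power of the $3$-adic cyclotomic character, which is unramified at $v$. Hence $c^{2g}=1$. The group $1+3\Z_3$ is torsion-free, so $c=1$. Thus $T_3B$ is unramified at $v$, and $B$ has good reduction at $v$ by the N\'eron--Ogg--Shafarevich criterion \cite[Thm.~1]{ST68}.
\end{proof}

\section{Proof of the main theorem}
\setcounter{subsection}{1}
\setcounter{subsubsection}{0}

If $X$ has good reduction at $v\nmid3$, then $H^2_{\et}(X_{\overline K},\Q_3)$ is unramified at $v$. This is smooth and proper base change; see \cite[\S2]{LM18} for the case of algebraic spaces. After adding the places above $3$ to $S$, we see that Theorem \ref{main} follows from the next statement.

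\begin{theorem}\label{mainend}
The K3 surfaces $X$ over $K$ for which $H^2_{\et}(X_{\overline K},\Q_3)$ is unramified outside $S$ fall into finitely many $K$-isomorphism classes.
\end{theorem}

It remains to recover $H_X$ from $B$ up to finite ambiguity. For this we use reduction theory.

\begin{theorem}[{Borel, Harish-Chandra \cite[Thm.~6.9]{BHC62}}]\label{BHC}
Let $U$ be a connected reductive group over $\Q$, let $V$ be a representation of $U$ over $\Q$, and let $\Lambda\subset V$ be a lattice stable under an arithmetic subgroup $\Gamma\subset U(\Q)$. Then every closed $U(\CC)$-orbit in $V_\CC$ meets $\Lambda$ in finitely many $\Gamma$-orbits.
\end{theorem}

\begin{prop}\label{finite}
Let $B$ be an abelian variety over $K$ and let $n\geq1$. Up to isometry, only finitely many unimodular Hodge--Galois lattices admit an $n$-embedding in $M_B$.
\end{prop}

\begin{proof}
Write $M=M_B$, and let $R$ be the ring of morphisms $M\to M$. A polarization of $B$ defined over $K$ induces a $G$-invariant polarization of the Hodge structure $M_\Q$. Taking adjoints for it is a positive involution of $R_\Q$, so $R_\Q$ is semisimple. Taking adjoints for the trace form on $M$ is a second involution of $R_\Q$, which we denote by $*$. Let $U$ be the identity component of the $\Q$-group defined by $u^*u=1$ in $R_\Q$. It is reductive, because over $\CC$ the unitary group of a semisimple algebra with involution is a product of general linear, orthogonal and symplectic groups. Its arithmetic subgroup $\Gamma=U(\Q)\cap R^\times$ acts on $M$ by isometries.

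The group $U(\CC)$ acts by conjugation on the closed subscheme
\[
E=\{p\in R_\CC : p^2=p=p^*\}.
\]
We claim that every orbit is open in $E$. A tangent vector $x$ to $E$ at $p$ satisfies $x^*=x$ and $px+xp=x$, and hence $pxp=0$. The element $a=xp-px$ satisfies $a^*=-a$, so it lies in the Lie algebra of $U$, and
\[
ap-pa=xp+px-2pxp=x.
\]
Thus the orbit of $p$, which is smooth, has the same tangent space at $p$ as $E$. This proves the claim. It follows that there are finitely many orbits and that each is closed. By Theorem \ref{BHC}, the set $E\cap\frac1nR$ is a finite union of $\Gamma$-orbits.

Now let $j\colon H\to M$ be an $n$-embedding with $H$ unimodular, and let $p$ be the orthogonal projection of $M_\Q$ onto $j(H)_\Q$. It respects the Hodge structure and commutes with $G$, so $p\in E\cap R_\Q$. Given $y\in M$, unimodularity provides an $h\in H$ with $(y,jx)=(h,x)$ for all $x\in H$, and then $p(y)=j(h)/n$. Hence $p\in E\cap\frac1nR$. Since $j$ has torsion-free cokernel, $j(H)=M\cap p(M_\Q)$.

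Suppose that a second such embedding $j'\colon H'\to M$ has projection $\gamma p\gamma^{-1}$ with $\gamma\in\Gamma$. Then $\gamma j(H)=j'(H')$, and $j'^{-1}\gamma j$ is an isometry of Hodge--Galois lattices $H\to H'$. So the number of isometry classes is at most the number of $\Gamma$-orbits in $E\cap\frac1nR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainend}]
We may assume that $S$ contains the places above $3$. For each $X$ in the theorem, $H_X\otimes\Z_3$ is then unramified outside $S$. By Proposition \ref{KS}, the unimodular lattice $H_X$ has a $g$-embedding in $M_B$ for some abelian variety $B$ of dimension $g$ over $K$ with good reduction outside $S$. Theorem \ref{FZ} leaves finitely many possibilities for $B$. For each of them, Proposition \ref{finite} leaves finitely many possibilities for the Hodge--Galois lattice $H_X$. By Proposition \ref{torelliK}, $H_X$ determines $X$.
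\end{proof}

\begin{remark}
Faltings' theorem for principally polarized abelian varieties is enough for this proof. By Zarhin's trick, $B'=(B\times B^\vee)^4$ has a principal polarization over $K$. It has good reduction wherever $B$ does, and extension by zero is a $1$-embedding $M_B\to M_{B'}$. So Proposition \ref{finite} can be applied to $B'$ in place of $B$.
\end{remark}

\end{document}
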